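\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hs}{\hspace{.2in}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bbfw}{{\bar{\mathbf{w}}}}
\newcommand{\pist}{\pi_{\rm st}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Trivial groupoids and generalised double Bruhat cells]
{Poisson structures on trivial groupoids and generalised double Bruhat cells}
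\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a standard complex semisimple Poisson Lie group $(G,\pist)$ and a finite
sequence $\bfw$ of Weyl group elements, Mouquin proved that the generalised
double Bruhat cell $G^{\bfw,\bfw}$ is a Poisson groupoid over the generalised
Bruhat cell $\cO^{\bfw}$. We give a short and direct proof of this theorem.

We show that the product $B\bfw B\times B_-\bfw B_-$, inside which
$G^{\bfw,\bfw}$ is defined, is itself a Poisson groupoid. Its underlying
groupoid is a trivial groupoid, and its Poisson structure is the sum of a right
invariant, a left invariant and a multiplicative term. Compatibility of the two
structures then only has to be checked along the identity bisection.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex semisimple Lie group $G$ with opposite Borel subgroups
$B$, $B_-$, maximal torus $T=B\cap B_-$ and Weyl group $W=N_G(T)/T$, and give
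$G$ its standard multiplicative Poisson structure $\pist$. Lu and Mouquin
discovered in \cite{LM-double} that for $w\in W$, the double Bruhat cell
$BwB\cap B_-wB_-$ is a Poisson groupoid over $BwB/B$. To a sequence
$\bfw=(w_1,\ldots,w_n)\in W^n$ they attached in \cite{LM-mixed,LM-leaves} the
manifolds
\begin{align*}
B\bfw B&=Bw_1B\times_B\cdots\times_B Bw_nB,\\
B_-\bfw B_-&=B_-w_1B_-\times_{B_-}\cdots\times_{B_-}B_-w_nB_-,
\end{align*}
the {\it generalised Bruhat cell} $\cO^\bfw=B\bfw B/B$, and the {\it generalised
double Bruhat cell}
$$
G^{\bfw,\bfw}=\{(p,q)\in B\bfw B\times B_-\bfw B_- : m_+(p)=m_-(q)\},
$$
where $m_\pm$ multiplies the $n$ factors together. The last two carry Poisson
structures $\pi_n$ and $\tpi_{n,n}$ derived from $\pist$.

Our subject is a theorem of Mouquin \cite[Theorem 9.6]{Mou}, restated below as
Theorem \ref{thm-main}: for all $n\geq1$ and $\bfw\in W^n$, each representative
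$\bbfw\in N_G(T)^n$ of $\bfw$ turns $(G^{\bfw,\bfw},\tpi_{n,n})$ into a Poisson
groupoid $(\cG^{\bbfw,\bbfw},\pi_{\bbfw,\bbfw})$ over $(\cO^\bfw,\pi_n)$.

We know of two earlier proofs. The one in \cite{Mou} is an induction on $n$
starting from \cite{LM-double}. It constructs local Poisson groupoids over mixed
products and Poisson actions of a double symplectic groupoid, and ends with a
density argument. The second is due to Lu, Mouquin and Yu \cite{LMY}. They make
the $2n$-fold product $\tF_{2n}=G\times_B\cdots\times_BG$ into a Poisson
groupoid, single out one of its $T$-orbits of symplectic leaves, and identify
this orbit with $G^{\bfw,\bfw}$. The work lies in showing that the
identification is Poisson, which is done in the appendices of \cite{LMY}.
\'Alvarez \cite{Al-moduli,Al-morita} has since realised $\tF_{2n}$ as a moduli
space of flat bundles, referring to \cite{LMY} for the link with generalised
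double Bruhat cells. In \cite{Al-lag} he gives a global counterpart of the local
symplectic groupoids of \cite{Mou}.

As in \cite{LM-double,LMY}, we obtain $G^{\bfw,\bfw}$ as a subgroupoid of a
larger Poisson groupoid. The difference is that our larger groupoid is the
Poisson manifold $B\bfw B\times B_-\bfw B_-$ in which $G^{\bfw,\bfw}$ is
defined, so that no Poisson isomorphism has to be established.

\subsection{Poisson structures on trivial groupoids}

Given a manifold $C$ and a Poisson Lie group $(K,\pi_K)$, consider on the
trivial groupoid $C\times K\times C\rightrightarrows C$ a Poisson structure of
the form
\begin{equation}\label{intro-shape}
(\text{right invariant})+\pi_K+(\text{left invariant}).
\end{equation}
Proposition \ref{pro-criterion} says that this is a Poisson groupoid as soon as
the identity bisection is coisotropic. It is an instance of the known principle
that an affine bivector field with coisotropic identity bisection is
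multiplicative, see \cite{We-affine}, \cite[Theorem 2.4]{Xu} and
\cite[\S2.3]{ILX}, and similar bivector fields occur in the exact and the
dynamical Poisson groupoids of \cite{LX,EV}. We prove the case we need in a few
lines.

\subsection{Application to generalised double Bruhat cells}

The choice of $\bbfw$ determines a submanifold $C\cong\cO^\bfw$ of $G^n$ and an
identification
$$
B\bfw B\times B_-\bfw B_-\cong C\times(B\times B_-)\times C.
$$
The right hand side is a trivial groupoid which, as noted in \cite{LMY},
contains $\cG^{\bbfw,\bbfw}$ as a subgroupoid. Our observation, which appears to
be new, is that $\tpi_{n,n}$ has the form \eqref{intro-shape} on the whole of
this groupoid. The reason is that $\pist$ is multiplicative and that left and
right translations commute, and the two invariant terms never have to be
computed. The identity bisection is coisotropic because it is the image of the
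coisotropic submanifold $C$ under a Poisson map.

We take for granted the Bruhat decomposition, the generalities recalled in
$\S$\ref{subsec-gpoids}, and the fact that the bivector fields in the statement
of the theorem are well defined Poisson structures. Everything else is proved
here, including the case $n=1$. We do not reprove the constructions
\cite[Theorems 5.4 and 8.3]{Mou} through which the original proof passes, as we
have no need for them. Nor do we discuss symplectic leaves, for which see
\cite{LMY}.

\medskip
Section \ref{sec-trivial} contains the criterion for trivial groupoids. In
$\S$\ref{sec-std} and $\S$\ref{sec-cells} we set up $(G,\pist)$ and the
generalised double Bruhat cells, with direct proofs of the few known properties
that we use. The theorem is proved in $\S$\ref{sec-main}.

\subsection{Notation}

Manifolds, maps and tensor fields are holomorphic. A map and its differential
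share one symbol, $a\wedge b$ means $a\otimes b-b\otimes a$, and a repeated
index $i$ is summed over. On a Lie group, $l_g$ and $r_g$ are the translations
by $g$, and $x^L$, $x^R$ are the left and right invariant fields equal to $x$ at
the identity $e$. Group actions and their differentials are written by
juxtaposition. For instance, if $x$ is in the Lie algebra, $xp$ and $px$ are the
velocities at $t=0$ of $\exp(tx)p$ and $p\exp(tx)$.

\section{Poisson structures on trivial groupoids}\label{sec-trivial}

\subsection{Poisson groupoids and their subgroupoids}\label{subsec-gpoids}

A submanifold of a Poisson manifold $(X,\pi)$ is {\it coisotropic} if
$\pi(\alpha,\beta)=0$ for all conormal covectors $\alpha,\beta$, and is a
{\it Poisson submanifold} if $\pi(\alpha,\cdot)=0$ for all conormal $\alpha$. A
submanifold of a Poisson submanifold $X'$ is coisotropic in $X'$ exactly when it
is coisotropic in $X$.

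Let $\cP\rightrightarrows C$ be a Lie groupoid with source $\theta$, target
$\tau$, inverse $\iota$ and identity bisection $\varepsilon$. A Poisson
structure $\pi$ makes it a {\it Poisson groupoid} if
$$
\Gr(\cP)=\{(\gamma_1,\gamma_2,\gamma_1\gamma_2):
\tau(\gamma_1)=\theta(\gamma_2)\}\subset\cP^3
$$
is coisotropic for $\pi\times\pi\times(-\pi)$. There is then a unique Poisson
structure $\pi_C$ on $C$ with $\theta(\pi)=\pi_C=-\tau(\pi)$, see
\cite{We-coiso}, and one speaks of a Poisson groupoid {\it over} $(C,\pi_C)$. By
a {\it Lie subgroupoid} we mean a subgroupoid which contains $\varepsilon(C)$
and is a submanifold on which $\theta$ and $\tau$ remain submersions.

\begin{lem}\label{lem-sub}
If a Lie subgroupoid $\cG$ of a Poisson groupoid $(\cP,\pi)$ over $(C,\pi_C)$ is
a Poisson submanifold, then $(\cG,\pi)$ is a Poisson groupoid over $(C,\pi_C)$.
\end{lem}
\begin{proof}
A tangent vector to $\Gr(\cP)$ is determined by its first two components
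$v_1,v_2$, which are subject only to $\tau(v_1)=\theta(v_2)$, and the same holds
for $\cG$. Hence $T\Gr(\cG)=T\Gr(\cP)\cap T\cG^3$ along $\Gr(\cG)$. A covector
conormal to $\Gr(\cG)$ is therefore the sum of one conormal to $\Gr(\cP)$ and
one conormal to $\cG^3$. The latter lies in the kernel of
$\pi\times\pi\times(-\pi)$, so $\Gr(\cG)$ is coisotropic. The relation
$\theta(\pi)=\pi_C$ is inherited from $\cP$.
\end{proof}

\subsection{A criterion for trivial groupoids}

Let $C$ be a manifold and $(K,\pi_K)$ a Poisson Lie group, so that
\begin{equation}\label{eq-mult}
\pi_K(k_1k_2)=r_{k_2}\pi_K(k_1)+l_{k_1}\pi_K(k_2),\hs k_1,k_2\in K,
\end{equation}
and in particular $\pi_K(e)=0$. The {\it trivial groupoid}
$\cP=C\times K\times C$ over $C$ has the structure maps
\begin{gather*}
\theta(c,k,c')=c,\hs \tau(c,k,c')=c',\hs \varepsilon(c)=(c,e,c),\\
\iota(c,k,c')=(c',k^{-1},c),\hs (c_1,k_1,c_2)(c_2,k_2,c_3)=(c_1,k_1k_2,c_3).
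\end{gather*}

\begin{pro}\label{pro-criterion}
Let $\pi$ be a Poisson structure on $\cP$ of the form
$$
\pi=(\sigma,0)+(0,\pi_K,0)+(0,\sigma'),
$$
where $\sigma$ is a bivector field on $C\times K$ invariant under right
translation by $K$, and $\sigma'$ is a bivector field on $K\times C$ invariant
under left translation by $K$. If $\varepsilon(C)$ is coisotropic, then
$(\cP,\pi)$ is a Poisson groupoid.
\end{pro}
\begin{proof}
The graph $\Gr(\cP)$ is parametrised by $(c_1,k_1,c_2,k_2,c_3)$. Varying these
one at a time shows that its conormal covectors are the triples
$(\alpha_1,\alpha_2,-\alpha_3)$ with
$$
\alpha_1=(a_1,\,r_{k_2}^*\eta,\,-a_2),\hs
\alpha_2=(a_2,\,l_{k_1}^*\eta,\,-a_3),\hs
\alpha_3=(a_1,\,\eta,\,-a_3),
$$
where $a_j\in T^*_{c_j}C$ and $\eta\in T^*_{k_1k_2}K$. To such a triple attach
the covector
$$
\alpha_0=(a_2,\,l_{k_1}^*r_{k_2}^*\eta,\,-a_2)
$$
at $\varepsilon(c_2)$, which is conormal to $\varepsilon(C)$. Let
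$\beta_0,\ldots,\beta_3$ come in the same way from a second conormal covector at
the same point, and write $V_{(j)}=V(\alpha_j,\beta_j)$ for a bivector field $V$
on $\cP$. Right invariance, left invariance and \eqref{eq-mult} give
respectively
\begin{align*}
V_{(1)}=V_{(3)},\quad V_{(2)}=V_{(0)}, &\hs\text{for } V=(\sigma,0),\\
V_{(2)}=V_{(3)},\quad V_{(1)}=V_{(0)}, &\hs\text{for } V=(0,\sigma'),\\
V_{(1)}+V_{(2)}=V_{(3)},\quad V_{(0)}=0, &\hs\text{for } V=(0,\pi_K,0).
\end{align*}
In each case $V_{(1)}+V_{(2)}-V_{(3)}=V_{(0)}$. Adding up,
$$
\pi(\alpha_1,\beta_1)+\pi(\alpha_2,\beta_2)-\pi(\alpha_3,\beta_3)
=\pi(\alpha_0,\beta_0),
$$
and the right hand side vanishes since $\varepsilon(C)$ is coisotropic.
\end{proof}

\section{Standard complex semisimple Poisson Lie groups}\label{sec-std}

\subsection{The Poisson structure $\pist$}\label{subsec-pist}

Let $N$, $N_-$ be the unipotent radicals of $B$, $B_-$, and write
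$\fg,\fb,\fb_-,\fh,\fn,\fn_-$ for the Lie algebras of $G,B,B_-,T,N,N_-$. Fix a
non-degenerate invariant symmetric bilinear form $\la\,,\,\ra$ on $\fg$, an
orthonormal basis $(h_s)$ of $\fh$, and for each positive root $\alpha$, root
vectors with $\la E_\alpha,E_{-\alpha}\ra=1$. The standard Poisson structure is
$$
\pist=\Lambda_{\rm st}^L-\Lambda_{\rm st}^R,\hs
\Lambda_{\rm st}=\sum_{\alpha>0}E_{-\alpha}\wedge E_\alpha,
$$
and it satisfies \eqref{eq-mult}. Subtracting from $\Lambda_{\rm st}$ the
Casimir element of $\la\,,\,\ra$ leaves
$$
\rr=-\sum_sh_s\otimes h_s-2\sum_{\alpha>0}E_\alpha\otimes E_{-\alpha}
\in\fb\otimes\fb_-.
$$
Write $\rr=x_i\otimes\xi^i$, with $(x_i)$ a basis of $\fb$ and $(\xi^i)$ a basis
of $\fb_-$. As the Casimir element is $\Ad$-invariant,
\begin{equation}\label{eq-pist}
\pist(g)=gx_i\otimes g\xi^i-x_ig\otimes\xi^ig,\hs g\in G.
\end{equation}
The first tensor factors in \eqref{eq-pist} are tangent to $BgB$, and the second
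ones to $B_-gB_-$. Hence all these double cosets are Poisson submanifolds, and
in particular $(B,\pist)$ and $(B_-,\pist)$ are Poisson Lie groups.

\subsection{The coisotropic submanifold $C_{\bar u}$}

If $\bar u\in N_G(T)$ represents $u\in W$, set
$$
C_{\bar u}=N\bar u\cap\bar uN_-=(N\cap\bar uN_-\bar u^{-1})\,\bar u.
$$
By the Bruhat decomposition, multiplication gives isomorphisms
\begin{equation}\label{eq-bruhat}
C_{\bar u}\times B\cong BuB\hs\text{and}\hs B_-\times C_{\bar u}\cong B_-uB_-.
\end{equation}
The next statement is \cite[Lemma 10]{LM-double}, for which we supply a proof.

\begin{lem}\label{lem-C}
The submanifold $C_{\bar u}$ is coisotropic in $(G,\pist)$.
\end{lem}
\begin{proof}
Let $c\in C_{\bar u}$, and identify $T_cG$ and $T_c^*G$ with $\fg$ by right
translation and $\la\,,\,\ra$. The tangent space to $C_{\bar u}$ becomes
$\fn\cap\Ad_{\bar u}\fn_-$, so the conormal space is $\fb+\fb'$, where
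$\fb'=\Ad_{\bar u}\fb_-$. For $y\in\fg$, let $y_-,y_0,y_+$ be its components in
$\fn_-,\fh,\fn$, and put $\hat y=\Ad_c^{-1}y$. Then
$$
\pist(c)(y,z)=\rr(\hat y,\hat z)-\rr(y,z),\hs\text{where}\hs
\rr(y,z)=-\la y_0,z_0\ra-2\la y_-,z_+\ra.
$$
By skew-symmetry, it suffices to show that $\pist(c)(y,z)=0$ for $(y,z)$ in
$\fb\times\fb$, $\fb'\times\fb'$ and $\fb\times\fb'$. From $c\in N\bar u$ and
$c\in\bar uN_-$ we get
$$
\Ad_c^{-1}\fb=\Ad_{\bar u}^{-1}\fb,\hs \Ad_c^{-1}\fb'=\fb_-,\hs
(\hat y)_0=\Ad_{\bar u}^{-1}(y_0)\ \text{ for } y\in\fb\cup\fb'.
$$
So the $\fh$-terms cancel in all three cases. In the first two cases, each of
the pairs $(y,z)$ and $(\hat y,\hat z)$ lies in a single Borel subalgebra
containing $\fh$. Such a subalgebra contains no two opposite root spaces, so
$\la y_-,z_+\ra=\la(\hat y)_-,(\hat z)_+\ra=0$. In the third case the same two
pairings vanish because $y_-=0$ and $(\hat z)_+=0$.
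\end{proof}

\section{Generalised double Bruhat cells}\label{sec-cells}

\subsection{The Poisson structure $\tpi_{n,n}$}

For $n\geq1$, let $\tF_n=G\times_B\cdots\times_BG$ be the quotient of $G^n$ by
the relations
$$
(\ldots,g_jb,\,g_{j+1},\ldots)\sim(\ldots,g_j,\,bg_{j+1},\ldots),
\hs b\in B,\ 1\leq j<n,
$$
and define $\tF_{-n}$ likewise with $B_-$ in place of $B$. Denote by
$\varpi_\pm:G^n\to\tF_{\pm n}$ the quotient maps. The group $G$ acts on
$\tF_{\pm n}$ on the left through the first factor and on the right through the
last. The two actions commute, and the maps
$$
m_\pm:\tF_{\pm n}\to G,\hs m_\pm(\varpi_\pm(g))=\underline g:=g_1\cdots g_n,
\hs g=(g_1,\ldots,g_n),
$$
are equivariant for both. The product structure $\pist^n$ on $G^n$ projects to
Poisson structures $\tpi_{\pm n}$ on $\tF_{\pm n}$ and $\pi_n$ on
$F_n=\tF_n/B$, see \cite[\S7.1]{LM-mixed}.

For points $p,q$ of any two manifolds on which $G$ acts on both sides, put
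$$
M_{p,q}=px_i\otimes q\xi^i-x_ip\otimes\xi^iq.
$$
The mixed product Poisson structure $\tpi_{n,n}$ on $\tF_n\times\tF_{-n}$ of
\cite[\S8]{LM-mixed} and \cite[\S7.1]{Mou} is
\begin{equation}\label{eq-pinn}
\begin{split}
\tpi_{n,n}(p,q)={}&(\tpi_n(p),0)+(0,\tpi_{-n}(q))\\
&+(px_i,0)\wedge(0,q\xi^i)-(x_ip,0)\wedge(0,\xi^iq).
\end{split}
\end{equation}
Its component in $T_p\tF_n\otimes T_q\tF_{-n}$ is thus $M_{p,q}$. See Remark
\ref{rem-norm} for the normalisation.

\begin{lem}\label{lem-tele}
1) The map
$\Delta=(\varpi_+,\varpi_-):(G^n,\pist^n)\to(\tF_n\times\tF_{-n},\tpi_{n,n})$ is
Poisson.

2) If $m_+(p)=m_-(q)=h$ and $\eta\in T_h^*G$, then the covector
$\nu_\eta=(m_+^*\eta,-m_-^*\eta)$ at $(p,q)$ lies in the kernel of $\tpi_{n,n}$.
\end{lem}
\begin{proof}
Let $g\in G^n$. For $y\in\fg$, denote by $L_j(y)$ and $R_j(y)$ the tangent
vectors at $g$ given by $g_jy$ and $yg_j$ in the $j$-th factor. By
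\eqref{eq-pist},
$$
\pist^n(g)=\sum_{j=1}^n\left(L_j(x_i)\otimes L_j(\xi^i)
-R_j(x_i)\otimes R_j(\xi^i)\right).
$$
Since $x_i\in\fb$ and $\xi^i\in\fb_-$, we have
$\varpi_+L_j(x_i)=\varpi_+R_{j+1}(x_i)$ and
$\varpi_-L_j(\xi^i)=\varpi_-R_{j+1}(\xi^i)$ for $j<n$. So the sum telescopes
under $\varpi_+\otimes\varpi_-$, and
\begin{equation}\label{eq-tele}
(\varpi_+\otimes\varpi_-)\,\pist^n(g)=M_{\varpi_+(g),\,\varpi_-(g)}.
\end{equation}
Together with the definition of $\tpi_{\pm n}$, this proves 1).

Now apply $1\otimes m_-$, respectively $m_+\otimes1$, to \eqref{eq-tele}. As
$m_+\varpi_+=m_-\varpi_-$, we find for all $p\in\tF_n$ and $q\in\tF_{-n}$ that
$$
(1\otimes m_+)\,\tpi_n(p)=M_{p,\,m_+(p)},\hs
(m_-\otimes1)\,\tpi_{-n}(q)=M_{m_-(q),\,q}.
$$
In the situation of 2), it follows for $\alpha\in T_p^*\tF_n$ and
$\beta\in T_q^*\tF_{-n}$ that
\begin{align*}
\tpi_{n,n}((\alpha,0),\nu_\eta)
&=\tpi_n(\alpha,m_+^*\eta)-M_{p,q}(\alpha,m_-^*\eta)
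=(M_{p,h}-M_{p,h})(\alpha,\eta)=0,\\
\tpi_{n,n}(\nu_\eta,(0,\beta))
&=M_{p,q}(m_+^*\eta,\beta)-\tpi_{-n}(m_-^*\eta,\beta)
=(M_{h,q}-M_{h,q})(\eta,\beta)=0,
\end{align*}
which proves 2).
\end{proof}

\begin{rem}\label{rem-norm}
For $n=1$, \eqref{eq-pinn} is the Poisson structure $\Pi_{\rm st}$ of the
Drinfeld double $G\times G$. The cancellation leading to \eqref{eq-tele} shows
equally that $\tpi_{n,n}$ is the projection of $\Pi_{\rm st}^n$. This is the
description of $\tpi_{n,n}$ in \cite[Proposition 8.3]{LM-mixed} and
\cite[\S7.3]{Mou}, where part 1) of Lemma \ref{lem-tele} is implicit. The
pairing between $\fb$ and $\fb_-$ for which $(x_i)$ and $(\xi^i)$ are dual is
half of the one displayed in \cite[\S6.3]{Mou}. With our convention for
$\wedge$, this scaling is forced by the description just recalled.
\hfill$\diamond$
\end{rem}

\subsection{Generalised double Bruhat cells as Lie subgroupoids}

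Fix from now on $\bfw\in W^n$ and a representative
$\bbfw=(\bar w_1,\ldots,\bar w_n)\in N_G(T)^n$, and set
$$
C=C_{\bar w_1}\times\cdots\times C_{\bar w_n}\subset G^n.
$$
The submanifolds $B\bfw B\subset\tF_n$ and $B_-\bfw B_-\subset\tF_{-n}$ are the
images of $\prod_jBw_jB$ and $\prod_jB_-w_jB_-$. By $\S$\ref{subsec-pist}, every
term of \eqref{eq-pinn} is tangent to $B\bfw B\times B_-\bfw B_-$, which is
therefore a Poisson submanifold. Applying \eqref{eq-bruhat} one factor at a time
gives isomorphisms
\begin{equation}\label{eq-J}
\begin{aligned}
C\times B&\to B\bfw B,& (c,b)&\mapsto\varpi_+(c)\,b,\\
B_-\times C&\to B_-\bfw B_-,&\hs (b_-,c')&\mapsto b_-\,\varpi_-(c').
\end{aligned}
\end{equation}
We use them to identify $\cO^\bfw=B\bfw B/B$ with $C$, and
$B\bfw B\times B_-\bfw B_-$ with the trivial groupoid
$$
\cP^{\bbfw}=C\times(B\times B_-)\times C\rightrightarrows C.
$$
In these coordinates $\tpi_{n,n}$ is denoted by $\pi_{\bbfw,\bbfw}$, and
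$G^{\bfw,\bfw}$ becomes
$$
\cG^{\bbfw,\bbfw}=\{(c,b,b_-,c')\in\cP^\bbfw:\
\underline c\,b=b_-\,\underline{c'}\}.
$$
This subset contains the identities and is closed under inversion and under the
multiplication
$$
(c,b,b_-,c')(c',b',b'_-,c'')=(c,\,bb',\,b_-b'_-,\,c'').
$$
The resulting groupoid is the one defined in \cite[\S7.5]{Mou}. The two
assertions below are found in \cite[\S7.5]{Mou} and \cite{LM-leaves}, where they
rest on a description of $T$-orbits of symplectic leaves. We give a direct
argument.

\begin{pro}\label{pro-sub}
$\cG^{\bbfw,\bbfw}$ is a Lie subgroupoid and a Poisson submanifold of
$(\cP^\bbfw,\pi_{\bbfw,\bbfw})$.
\end{pro}
\begin{proof}
Let $(p,q)\in G^{\bfw,\bfw}$ and $h=m_+(p)=m_-(q)$, and consider
$$
\phi:T_{(p,q)}\cP^\bbfw\to T_hG,\hs \phi(v,v')=m_+(v)-m_-(v').
$$
For $x\in\fb$ and $\xi\in\fb_-$, the vector $(xp,\xi q)$ is killed by $\tau$ and
is sent by $\phi$ to $(x-\xi)h$. Since $\fb+\fb_-=\fg$, the map $\phi$ is
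surjective, even on $\ker\tau$. Thus $m_+\times m_-$ is transverse to the
diagonal of $G\times G$, and $G^{\bfw,\bfw}$ is a submanifold with tangent space
$\ker\phi$. Moreover $\ker\phi+\ker\tau=T_{(p,q)}\cP^\bbfw$, so $\tau$ restricts
to a submersion on $G^{\bfw,\bfw}$, and so does $\theta=\tau\circ\iota$.

The conormal covectors are the $\phi^*\eta$ with $\eta\in T_h^*G$, that is, the
restrictions of the $\nu_\eta$. They lie in the kernel of $\pi_{\bbfw,\bbfw}$ by
part 2) of Lemma \ref{lem-tele}.
\end{proof}

\section{The Poisson groupoid $(\cG^{\bbfw,\bbfw},\pi_{\bbfw,\bbfw})$}
\label{sec-main}

\subsection{The ambient Poisson groupoid}

\begin{pro}\label{pro-ambient}
$(\cP^\bbfw,\pi_{\bbfw,\bbfw})$ is a Poisson groupoid over $(\cO^\bfw,\pi_n)$.
\end{pro}
\begin{proof}
We apply Proposition \ref{pro-criterion} with $(K,\pi_K)$ the direct product
$(B,\pist)\times(B_-,\pist)$. Multiplicativity of $\pist$, used in the last and
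in the first factor of $G^n$, gives
$$
\tpi_n(pb)=\tpi_n(p)\,b+p\,\pist(b),\hs
\tpi_{-n}(b_-q)=\pist(b_-)\,q+b_-\,\tpi_{-n}(q).
$$
Take $p=\varpi_+(c)$ and $q=\varpi_-(c')$. In the coordinates \eqref{eq-J},
these relations read
$$
\tpi_n=\sigma_++(0,\pist)\ \text{ on } C\times B,\hs
\tpi_{-n}=(\pist,0)+\sigma_-\ \text{ on } B_-\times C,
$$
where $\sigma_+$ is right $B$-invariant and $\sigma_-$ is left $B_-$-invariant.

Consider next the four vector fields in the mixed terms of \eqref{eq-pinn}. In
the same coordinates, $p\mapsto px_i$ is $(0,x_i^L)$ and $q\mapsto\xi^iq$ is
$((\xi^i)^R,0)$. Because the left and right actions commute, the field
$X_i:p\mapsto x_ip$ on $C\times B$ is right $B$-invariant, and the field
$\Xi^i:q\mapsto q\xi^i$ on $B_-\times C$ is left $B_-$-invariant. Hence
\eqref{eq-pinn} says that
$\pi_{\bbfw,\bbfw}=(\sigma,0)+(0,\pi_K,0)+(0,\sigma')$, where
\begin{align*}
\sigma&=(\sigma_+,0)-(X_i,0)\wedge(0,(\xi^i)^R)
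&&\text{on } (C\times B)\times B_-=C\times K,\\
\sigma'&=(0,\sigma_-)+(x_i^L,0)\wedge(0,\Xi^i)
&&\text{on } B\times(B_-\times C)=K\times C
\end{align*}
are respectively right and left $K$-invariant.

By \eqref{eq-J}, the identity bisection is $\Delta(C)$. Covectors conormal to it
pull back under $\Delta$ to covectors conormal to $C$. Now $C$ is coisotropic in
$(G^n,\pist^n)$ by Lemma \ref{lem-C}, and $\Delta$ is Poisson by Lemma
\ref{lem-tele}, so $\Delta(C)$ is coisotropic. Proposition \ref{pro-criterion}
thus shows that $(\cP^\bbfw,\pi_{\bbfw,\bbfw})$ is a Poisson groupoid. Its
source map is the restriction of the projection
$\tF_n\times\tF_{-n}\to\tF_n\to F_n$, which sends $\tpi_{n,n}$ to $\pi_n$.
\end{proof}

\subsection{Restriction to $\cG^{\bbfw,\bbfw}$}

\begin{thm}[{\cite[Theorem 9.6]{Mou}}]\label{thm-main}
For every $n\geq1$, every $\bfw\in W^n$ and every representative
$\bbfw\in N_G(T)^n$ of $\bfw$, the pair
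$(\cG^{\bbfw,\bbfw}\rightrightarrows\cO^\bfw,\ \pi_{\bbfw,\bbfw})$ is a Poisson
groupoid over $(\cO^\bfw,\pi_n)$.
\end{thm}
\begin{proof}
By Propositions \ref{pro-sub} and \ref{pro-ambient}, Lemma \ref{lem-sub} applies
to $\cG^{\bbfw,\bbfw}\subset\cP^\bbfw$.
\end{proof}

\begin{rem}
As stated in the introduction of \cite{Mou}, a second representative
$(\dot w_1,\ldots,\dot w_n)$ of $\bfw$ gives an isomorphic Poisson groupoid. To
see this, put $t_0=e$, $t_j=\bar w_j^{-1}t_{j-1}\dot w_j\in T$ and $t=t_n$. The
map $f(c)=(t_{j-1}^{-1}c_jt_j)_{1\leq j\leq n}$ is an isomorphism from $C$ onto
$\prod_jC_{\dot w_j}$, and $\varpi_\pm(f(c))=\varpi_\pm(c)\,t$. Since $\rr$ is
$\Ad_T$-invariant, $(p,q)\mapsto(pt,qt)$ is a Poisson automorphism of
$G^{\bfw,\bfw}$. Read from the first set of coordinates to the second, it is
$$
(c,b,b_-,c')\mapsto(f(c),\,t^{-1}bt,\,b_-,\,f(c')),
$$
which is an isomorphism of groupoids.
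\hfill$\diamond$
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al-moduli}
D. \'Alvarez, {\it Poisson groupoids and moduli spaces of flat bundles over
surfaces}, arXiv:2106.11078.

\bibitem{Al-morita}
D. \'Alvarez, {\it Morita equivalences, moduli spaces and flag varieties},
arXiv:2504.09293.

\bibitem{Al-lag}
D. \'Alvarez, {\it Lagrangian structures, $r$-matrices and Poisson brackets},
arXiv:2611.22832.

\bibitem{EV}
P. Etingof and A. Varchenko, {\it Geometry and classification of solutions of
the classical dynamical Yang--Baxter equation}, Comm. Math. Phys. {\bf 192}
(1998), 77--120.

\bibitem{ILX}
D. Iglesias Ponte, C. Laurent-Gengoux and P. Xu, {\it Universal lifting theorem
and quasi-Poisson groupoids}, arXiv:math/0507396.

\bibitem{LX}
Z.-J. Liu and P. Xu, {\it Exact Lie bialgebroids and Poisson groupoids}, Geom.
Funct. Anal. {\bf 6} (1996), 138--145.

\bibitem{LM-mixed}
J.-H. Lu and V. Mouquin, {\it Mixed product Poisson structures associated to
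Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. (2017),
arXiv:1504.06843.

\bibitem{LM-leaves}
J.-H. Lu and V. Mouquin, {\it On the $T$-leaves of some Poisson structures on
products of flag varieties}, Adv. Math. {\bf 306} (2017), 1209--1261.

\bibitem{LM-double}
J.-H. Lu and V. Mouquin, {\it Double Bruhat cells and symplectic groupoids},
Transform. Groups {\bf 23} (2018), 765--800, arXiv:1607.00527.

\bibitem{LMY}
J.-H. Lu, V. Mouquin and S. Yu, {\it Configuration Poisson groupoids of flags},
arXiv:2109.03724.

\bibitem{Mou}
V. Mouquin, {\it Local Poisson groupoids over mixed product Poisson structures
and generalised double Bruhat cells}, arXiv:1908.04044.

\bibitem{We-coiso}
A. Weinstein, {\it Coisotropic calculus and Poisson groupoids}, J. Math. Soc.
Japan {\bf 40} (1988), 705--727.

\bibitem{We-affine}
A. Weinstein, {\it Affine Poisson structures}, Internat. J. Math. {\bf 1}
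(1990), 343--360.

\bibitem{Xu}
P. Xu, {\it On Poisson groupoids}, Internat. J. Math. {\bf 6} (1995), 101--124.

\end{thebibliography}

\end{document}
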